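\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\vol}{vol}
\begin{document}

\title{Online hypercube packing with unbounded space:
a superpolylogarithmic lower bound and a square-root upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In online $d$-hypercube bin packing, $d$-dimensional cubes arrive one at a
time and must be placed at once into unit bins, using as few bins as
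possible. Let $\rho(d)$ be the best asymptotic performance ratio of an online
algorithm. The known lower bounds on $\rho(d)$ are absolute constants. The
known upper bound, $O(d/\log d)$, is attained with a bounded number of open
bins, and is tight under that restriction. We prove that
\[
  \exp\big((\log d)^{1/2-o(1)}\big)\;\le\;\rho(d)\;\le\;14\sqrt{d/\log d}
\]
for large $d$. Thus no online algorithm has a ratio that is constant, or even
polylogarithmic, in the dimension, while unbounded space reduces the ratio to
at most the order of the square root of the bounded space optimum. The lower
bound also holds for randomized algorithms. It encodes an online colouring
problem in the common divisors of the reciprocals of the side lengths, with
the help of Reed--Solomon codes. The algorithm reserves space according to a
stable lottery over packings.
\end{abstract}

\section{Introduction and main results}
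\label{sec:intro}

A basic question about multidimensional bin packing is how the price of
working online grows with the dimension. For cubes, this question has been
answered for algorithms that keep a bounded number of bins open. This paper
addresses it for arbitrary online algorithms.

An instance of the \emph{$d$-hypercube bin packing problem} ($d$-CPP) is a
list $L$ of $d$-dimensional cubes of side at most $1$, called \emph{items}.
They are to be placed, parallel to the axes and with disjoint interiors, in
copies of $[0,1]^d$, called \emph{bins}. The least possible number of bins is
denoted by $\opt(L)$. An \emph{online} algorithm fixes the bin and the
position of each item before it sees the next one. It has \emph{bounded
space} if the number of bins that may still receive items is at all times
bounded independently of $L$. If $\cA(L)$ is the number of bins used by an
algorithm $\cA$, then its \emph{asymptotic performance ratio} is
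\begin{equation}
  \cR_\cA^\infty=\limsup_{n\to\infty}\ \sup\{\cA(L)/n:\opt(L)=n\}.
\end{equation}
For a randomized algorithm, $\cA(L)$ is replaced by its expectation. We write
$\rho(d)$ for the infimum of $\cR^\infty_\cA$ over all deterministic online
algorithms for $d$-CPP. The dimension is fixed while $n$ tends to infinity,
so additive terms depending on $d$ are ignored, however large they are.

The bounded space problem is well understood. Epstein and van
Stee~\cite{ES05} placed its optimal ratio between $\Omega(\log d)$ and
$O(d/\log d)$, and conjectured that the former is the true order. Kohayakawa,
Miyazawa and Wakabayashi~\cite{KMW17,KMW21} proved that the order is
$d/\log d$. They constructed a single bin that holds, for about $d/\log d$
different sizes simultaneously, most of the cubes of that size that would fit
in a bin of their own. Their lower bound depends on the space restriction,
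since an unrestricted algorithm can lay out this very packing in advance and
fill it as the items come.

Much less is known without the restriction. Coppersmith and
Raghavan~\cite{CR89} proved $\rho(d)\ge4/3$ for all $d\ge2$. Later work
raised the constant; for instance, $\rho(3)\ge1.668$~\cite{ES05b} and
$\rho(2)\ge1.75$~\cite{BBDEL}. For the subclass of Harmonic-type algorithms,
Blitz et al.~\cite{Blitz} gave a lower bound that tends to $3$ as $d$ grows.
On the algorithmic side, unbounded space is known to help in small
dimensions, where Epstein and Mualem~\cite{EM} proved $\rho(2)\le2.0885$ and
$\rho(3)\le2.5735$. To our knowledge, for large $d$ it was not known whether
$\rho(d)$ is bounded, nor whether it is $o(d/\log d)$. We answer both
questions.

\begin{theorem}
\label{thm:lower}
There are absolute constants $c>0$ and $d_0$ such that, for all $d\ge d_0$,
every online algorithm $\cA$ for $d$-CPP, deterministic or randomized,
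satisfies
\begin{equation}
  \cR^\infty_\cA\ge\exp\left(c\sqrt{\frac{\log d}{(\log\log d)^3}}\right).
\end{equation}
\end{theorem}

This bound exceeds every fixed power of $\log d$. In particular, the
logarithmic ratio conjectured in~\cite{ES05} for bounded space cannot be
reached even with unlimited space, randomness and running time.

\begin{theorem}
\label{thm:upper}
There is an absolute constant $d_0$ such that, for all $d\ge d_0$,
\begin{equation}
  \rho(d)\le14\sqrt{\frac{d}{\log d}}.
\end{equation}
\end{theorem}

Together with~\cite{KMW17}, Theorem~\ref{thm:upper} shows that bounded space
algorithms are worse than general ones by a factor $\Omega(\sqrt{d/\log d})$.
Our two bounds do not meet, and we leave open whether $\rho(d)=d^{o(1)}$.

Theorem~\ref{thm:lower} is proved by a reduction from online colouring. Such
reductions are known for online \emph{vector} packing: see Azar et
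al.~\cite{ACKS} for the absolute ratio, and Balogh, Epstein and
Levin~\cite{BEL}, who pass to fractional colourings to handle the asymptotic
ratio. A vector can record its neighbours in separate coordinates, whereas a
cube is described by one number. We store the information in the arithmetic
of that number. In a bin of side $1+\gamma$ and high dimension, cubes of
sides $1/m$ and $1/m'$ compete for space if $\lcm(m,m')<1/\gamma$, and hardly
obstruct each other otherwise. This lets cubes simulate graphs whose vertices
are sets, adjacent when their intersection is large. We then transfer to
these graphs a recursive colouring instance in the style of Bartal, Fiat and
Leonardi~\cite{BFL}, using randomly shifted Reed--Solomon codes.

Theorem~\ref{thm:upper} uses an idea from social choice, the stable lotteries
of Cheng, Jiang, Munagala and Wang~\cite{CJMW}. It gives a way of reserving
space that competes with every possible bin, with no need to describe the
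packings of cubes.

\section{Notation, colouring rules and central lemmas}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$, and $\log$ is the natural
logarithm. Items are open cubes unless stated otherwise.

We use a fractional form of online colouring, in which the colours are the
points of a measure space. A \emph{request sequence} in a finite graph $G$ is
a non-empty sequence of distinct vertices of $G$.

\begin{definition}[Colouring rules]
A \emph{rule} for $G$ consists of a finite measure space $(\Omega,\mu)$ and a
map that assigns a measurable subset of $\Omega$ to each request sequence.
Given a request sequence $\sigma$ and a vertex $v$ in it, $Y_v$ denotes the
set assigned to the initial segment of $\sigma$ that ends with $v$, and
\[
  \cost(\sigma)=\mu\Big(\bigcup_{v\in\sigma}Y_v\Big).
\]
The rule is \emph{proper} if, for every $\sigma$, we have $\mu(Y_v)\ge1$ for
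all $v\in\sigma$ and $Y_u\cap Y_v=\emptyset$ for all adjacent $u,v\in\sigma$.
\end{definition}

\begin{definition}[Hard sequences]
Let $R>0$. A random request sequence $\sigma$ in $G$ is
\emph{$(\chi,R)$-hard} if each of its outcomes induces a $\chi$-colourable
subgraph of $G$, and $\EE\cost(\sigma)\ge R$ for every proper rule.
\end{definition}

Our reductions produce rules that are only nearly proper. The following fact
accounts for the errors.

\begin{fact}
\label{fact:repair}
If $\sigma$ is $(\chi,R)$-hard, then every rule satisfies
\[
  \EE\Big[\cost(\sigma)+\sum_{v\in\sigma}\big(1-\mu(Y_v)\big)_+
  +\sum_{uv}\mu(Y_u\cap Y_v)\Big]\ge R,
\]
where the last sum is over the edges with both ends in $\sigma$.
\end{fact}
\begin{proof}
Enlarge $\Omega$ by a separate unit interval for each vertex. When $v$
arrives, delete from $Y_v$ the sets $Y_u$ of its earlier neighbours. If the
remainder has measure less than $1$, bring it up to $1$ using the interval of
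$v$. The new rule is proper, and its cost is at most the expression in
brackets. \qed
\end{proof}

\begin{definition}[Intersection graphs]
For integers $1\le t\le r\le y$, the graph $J(y,r,t)$ has the $r$-element
subsets of $[y]$ as vertices. Two distinct sets are adjacent if they have at
least $t$ common elements.
\end{definition}

\subsubsection{Two lemmas for the lower bound.}
The first lemma turns hard sequences in intersection graphs into hard lists
of cubes. The second supplies hard sequences whose ratio $R/\chi$ is
exponential in nearly $\sqrt r$.

\begin{lemma}[Simulation lemma]
\label{lem:sim}
There is an absolute constant $y_0$ with the following property. Suppose that
$y\ge y_0$, that $J(y,r,t)$ has a $(\chi,R)$-hard sequence, and that
$d\ge y^{840r}$. Then every deterministic or randomized online algorithm for
$d$-CPP has asymptotic performance ratio at least $R/(4\chi)$.
\end{lemma}

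\begin{lemma}[Colouring lemma]
\label{lem:col}
Let $\ell$ be a sufficiently large integer, and put
\[
  b=\lceil3\log_2\ell\rceil,\qquad y=2^{4b},\qquad r=2^{15}\ell^2b^2 .
\]
Then, for some $t$, the graph $J(y,r,t)$ has a
$\big(2^\ell,\frac12(5/2)^\ell\big)$-hard sequence.
\end{lemma}

\subsubsection{A lemma for the upper bound.}
Fix $d$ and a positive integer $D$. Let
\[
  V=\{(m,j):m\in[D],\ j\in[m^d]\},
\]
and give $v=(m,j)$ the \emph{weight} $w_v=m^{-d}$. The total weight is $D$.

\begin{definition}[Layouts]
Let $\cK_1$ be the set of all $x\in[0,1]^V$ such that cubes of sides $x_v$
$(v\in V)$ can be packed together in one bin, cubes of side $0$ being empty.
Let $\cK_k$ be the set of coordinatewise maxima of $k$ members of $\cK_1$. We
call the members of $\cK_k$ \emph{$k$-layouts}. For $x,z\in[0,1]^V$, let
\[
  \loss(x,z)=\sum_{v\in V}w_v\,\one[x_v>z_v].
\]
\end{definition}

If $z$ is a $k$-layout, then $k$ bins suffice to hold disjoint cubical
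\emph{slots} of sides $z_v$ $(v\in V)$. Indeed, each slot can be taken from
one of the $k$ packings in which the maximum is attained.

\begin{lemma}[Reservation lemma]
\label{lem:res}
For all positive integers $d$, $D$ and $k$, there is a finite list
$z^1,\dots,z^T$ of $k$-layouts such that
\begin{equation}
\label{eq:res}
  \frac1T\sum_{i=1}^T\loss(x,z^i)\le\frac Dk
  \qquad\text{for every }x\in\cK_1 .
\end{equation}
\end{lemma}

The three lemmas are proved in Sections~\ref{sec:sim}, \ref{sec:col}
and~\ref{sec:res}. These sections are independent of each other, and notation
introduced in any of them is local to it.

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}}
\label{sec:main}

\subsection{The lower bound}

The parameters of Lemma~\ref{lem:col} satisfy
$r\log y=O(\ell^2\log^3\ell)$. Let
\[
  \ell=\Big\lfloor c_1\sqrt{\log d/(\log\log d)^3}\Big\rfloor
\]
for a sufficiently small absolute constant $c_1>0$. For large $d$ we have
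$\log\ell\le\log\log d$, and hence $y^{840r}\le d$. By Lemmas~\ref{lem:sim}
and~\ref{lem:col}, every online algorithm has asymptotic performance ratio at
least $\frac18(5/4)^\ell$. This proves Theorem~\ref{thm:lower}. \qed

\subsection{The algorithm}

Let $D=\lceil3d/\log d\rceil$ and $k=\lceil\sqrt D\rceil$. For $m\in[D]$, an
item has \emph{class} $m$ and \emph{weight} $m^{-d}$ if its side lies in
$(1/(m+1),1/m]$. A bin holds at most $m^d$ items of class $m$, because each
of them contains a point of the grid $\{1/(m+1),\dots,m/(m+1)\}^d$.
Conversely, any $m^d$ such items can be packed online into one bin.

The remaining items are \emph{small}. We pack them in separate bins by the
subdivision method of Epstein and van Stee~\cite{ES05}, whose analysis is
recalled in Appendix~\ref{app:small}.

\begin{fact}
\label{fact:small}
The small items of any list $L$ can be packed online into at most
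$e^{d/D}\opt(L)+2D$ bins.
\end{fact}

For the other items, fix $z^1,\dots,z^T$ as in Lemma~\ref{lem:res}. This
finite table depends only on $d$; we make no claim about its size. The
algorithm works in phases, with parameters $N=T,2T,4T,\dots$
\begin{enumerate}
\item At the start of a phase, reserve $kN$ new bins, and lay out in them
  $N/T$ copies of each $z^i$. A slot with index $(m,j)$ accepts one item,
  which must be of class $m$.
\item Put an arriving item in a smallest free slot of the current phase that
  is of its class and is large enough. If there is none, \emph{reject} the
  item. Rejected items of class $m$ go to bins of their own, $m^d$ to a bin.
\item End the phase as soon as the weight rejected during it exceeds $ND/k$.
\end{enumerate}

Within a phase, Step~2 accepts as many items of each class as any offline
assignment to the slots does. To see this, suppose that an item $h$ is put in
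slot $Q$, and consider a maximum assignment of $h$ and the later items to the
currently free slots. If $Q$ is unused, move $h$ to $Q$. If $Q$ holds another
item $h'$ and $h$ is unassigned, replace $h'$ by $h$. If $Q$ holds $h'$ and
$h$ is in $Q'$, then $Q'$ is at least as large as $Q$, and we may swap the
two items. So some maximum assignment puts $h$ in $Q$. An item that is
rejected has no suitable free slot, and the assertion follows by induction.
Items of the same class have equal weight, so Step~2 minimizes the rejected
weight.

We claim that a phase with $N\ge\opt(L)$ never ends. At any moment, the items
of the phase can be packed into $N$ bins. Index the items of class $m$ in
each bin by distinct pairs $(m,j)$. Their sides then give vectors
$x^1,\dots,x^N\in\cK_1$, with zeros at unused indices. Match these vectors to
the $N$ reserved layouts by a uniformly random bijection, and assign each
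item to the slot with the same index whenever it fits. By~\eqref{eq:res}, the
expected weight of the unassigned items is at most $ND/k$. Hence the
algorithm has rejected at most this weight, which proves the claim.

The parameters of all phases therefore add up to at most $4\opt(L)+2T$. A
phase reserves $kN$ bins and rejects weight at most $ND/k+1\le N(D/k+1)$. The
number of bins for rejected items is at most their total weight plus $D$.
Altogether,
\[
  \cA(L)\le\Big(k+\frac Dk+1\Big)\big(4\opt(L)+2T\big)+e^{d/D}\opt(L)+3D .
\]
Thus $\cR^\infty_\cA\le8\sqrt D+8+d^{1/3}$. Since $8\sqrt3<14$,
Theorem~\ref{thm:upper} follows. \qed

\section{Proof of Lemma~\ref{lem:sim}}
\label{sec:sim}

We call the vertices of $J(y,r,t)$ \emph{types}, and put
\begin{equation}
  B=y^{4r},\qquad H=B^4,\qquad M=B^{30}.
\end{equation}
There are at most $B$ types, and the hypothesis on $d$ reads $d\ge M^7$.

\subsection{The side lengths}

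Part~(i) of the next lemma encodes the graph. Part~(iii) will be used to
control packings in which the cubes do not lie on regular grids.

\begin{lemma}
\label{lem:arith}
There are a number $\gamma>0$ and integers $m_S\in[M,2M]$, one for each type
$S$, such that, for all distinct types $S$ and $S'$,
\begin{enumerate}
\item[\rm(i)] $\lcm(m_S,m_{S'})<1/\gamma$ if and only if $S$ and $S'$ are
  adjacent;
\item[\rm(ii)] $4\gamma M^2\le B$;
\item[\rm(iii)] $|am_S-bm_{S'}|>3H$ for all integers $1\le a,b\le3H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $x$, the interval $[x,2x]$ contains at least $x^{2/3}$ primes, by
the prime number theorem. Cut $[y^3,2y^3]$ into $y$ intervals of length
$y^2$. One of them contains $y$ distinct primes $p_1,\dots,p_y$. These are at
most $y^4$, and they lie in $[Z,(1+1/y)Z]$ for some $Z\ge y^3$. For
$S\subset[y]$ let $\pi(S)=\prod_{i\in S}p_i$, so that $\pi(S)\le B$ for every
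type.

We set $m_S=\pi(S)P_S$, choosing distinct primes
$P_S\in[M/\pi(S),2M/\pi(S)]$ one at a time. Since $M/\pi(S)\ge B^{29}$, there
are at least $B^{19}$ candidates, all larger than every $p_i$. Distinctness
and~(iii) exclude at most $1+(3H)^2(6H+1)\le64H^3$ candidates for each
earlier type, so at most $64B^{13}$ in all. Hence the choice is possible.

Now $\gcd(m_S,m_{S'})=\pi(S\cap S')$. This is at least $Z^t$ for adjacent
types, and at most $3Z^{t-1}\le Z^t/5$ for non-adjacent ones. The least
common multiple is at most $4M^2/Z^t$ in the first case and at least
$5M^2/Z^t$ in the second. So~(i) holds with $\gamma=Z^t/(5M^2)$, and~(ii)
holds because $Z^t\le B$. \qed
\end{proof}

For the rest of this section, we rescale the bins to $[0,1+\gamma]^d$. A
\emph{cube of type $S$} has side $1/m_S$. By~(ii), we have $\gamma m_S<1$.

\subsection{Packing an independent set}

As in the construction of separated languages in~\cite{KMW17}, we index cubes
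by words, push each type to the far side of the bin in a set of coordinates,
and discard atypical words. Here the types are told apart by letter
frequencies.

\begin{lemma}
\label{lem:offline}
Given any set of pairwise non-adjacent types, one bin can hold at least
$m_S^d/2$ cubes of each type $S$ in the set simultaneously.
\end{lemma}
\begin{proof}
Choose disjoint sets $K_S\subset[d]$ of size $M^6$, one for each type. Let
$m=m_S$. Call a word $w\in\{0,\dots,m-1\}^d$ \emph{balanced} if
\[
  \left|\frac{|\{i\in K_{S'}:w_i<j\}|}{M^6}-\frac jm\right|<\frac1{8M^2}
\]
for every type $S'$ and every integer $0\le j\le m$. For a uniformly random
word, each of these conditions fails with probability at most $16/M^2$, by
Chebyshev's inequality, and the conditions with $j=0$ never fail. As
$2MB\cdot16/M^2\le1/2$, at least half of the words are balanced. For every
$S$ in the given set and every balanced $w$, place a cube of type $S$ whose
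$i$th projection has left endpoint
\[
  w_i/m+\gamma\,\one[i\in K_S].
\]
These cubes lie in the bin, and cubes of the same type are disjoint.

Consider distinct types $S$ and $S'$ in the set, with balanced words $w$ and
$w'$. Let $m=m_S$, $m'=m_{S'}$ and $\Delta=\lcm(m,m')$. By B\'ezout's
identity, there are integers $1\le j\le m$ and $0\le j'<m'$ with
\[
  \frac jm-\frac{j'}{m'}=\frac1\Delta .
\]
Since $1/\Delta\ge1/(4M^2)$, more coordinates $i\in K_{S'}$ satisfy $w_i<j$
than satisfy $w'_i<j'$. So some $i\in K_{S'}$ has $w_i<j$ and $w'_i\ge j'$.
In this coordinate, the first cube ends at or before $j/m$, and the second
begins at or after $j'/m'+\gamma$. By Lemma~\ref{lem:arith}(i) we have
$1/\Delta\le\gamma$, so the two cubes are disjoint. \qed
\end{proof}

\subsection{From packings to colourings}

The colours will be the points of $[0,1]^d$. We replace each cube by a box in
$[0,1]^d$, in such a way that adjacent types remain disjoint and little
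volume is lost.

Let $I$ be the projection on some axis of a cube of type $S$ lying in a bin.
Put $m=m_S$ and $\theta=\gamma m$, and write
\begin{equation}
\label{eq:I}
  I=\Big(\frac{j+x}m,\frac{j+x+1}m\Big),\qquad j\in\ZZ,\quad0\le x<1.
\end{equation}
As $I\subset[0,1+\gamma]$, we have $0\le j+x\le m-1+\theta$. Hence
$0\le j\le m-1$, and $j\le m-2$ if $x>\theta$.

\begin{definition}[Adjusted boxes]
The interval $I$ is \emph{aligned} if $x\le\theta$. It is \emph{critical} if
it is not aligned and its right endpoint lies in $[z,z+\gamma]$, where $z$ is
an integer multiple of $1/m_{S'}$ for some type $S'\ne S$. If $I$ is aligned,
let $I^*=(j/m,(j+1)/m)$. If $I$ is critical, obtain $I^*$ by moving the right
endpoint of $I$ to the left by $\gamma$. Otherwise let $I^*=I$. For a cube
$Q=I_1\times\dots\times I_d$, let $Q^*=I_1^*\times\dots\times I_d^*$.
\end{definition}

The box $Q^*$ lies in $[0,1]^d$, and depends only on the type and the
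position of $Q$.

\begin{lemma}
\label{lem:disjoint}
If $Q$ and $Q'$ are disjoint cubes in a bin, and their types are equal or
adjacent, then $Q^*$ and $Q'^*$ are disjoint.
\end{lemma}
\begin{proof}
Let the sides be $1/m$ and $1/m'$. In both cases $\lcm(m,m')<1/\gamma$. On
some axis the projections $I$ and $I'$ are disjoint, say with $I$ to the left
of $I'$. Let $e$ be the right endpoint of $I$. The right endpoint of $I^*$ is
at most $e$. So we are done if $I'$ is not aligned, as then $I'^*\subset I'$.

Suppose that $I'$ is aligned, and let $z$ be the left endpoint of $I'^*$.
Then $z$ is a multiple of $1/m'$ and $e\le z+\gamma$. We may assume that
$e>z$. If $I$ is aligned, then $I^*$ ends at a multiple of $1/m$ that is at
most $z+\gamma$. The difference between this point and $z$ is a multiple of
$1/\lcm(m,m')>\gamma$, so $I^*$ ends at or before $z$. If $I$ is not aligned,
then the types are distinct, since otherwise $e\in(z,z+\gamma]$ would make
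$I$ aligned. Hence $I$ is critical, and $I^*$ ends at $e-\gamma\le z$. \qed
\end{proof}

\begin{lemma}
\label{lem:volume}
If $Q_1,\dots,Q_\nu$ are disjoint cubes of type $S$ in one bin, then
\[
  \sum_{i=1}^\nu\vol(Q_i^*)\ge\frac\nu{m_S^d}-\frac1B .
\]
\end{lemma}
\begin{proof}
Let $m=m_S$ and $\theta=\gamma m$. A cube with $\kappa$ critical projections
has an adjusted box of volume
$m^{-d}(1-\theta)^\kappa\ge m^{-d}(1-\theta\kappa)$. We show that the total
number of critical projections, counted over all cubes and all axes, is at
most $(3Bm/H)m^d$. This suffices, since Lemma~\ref{lem:arith}(ii) then bounds
the lost volume by $3B\gamma m^2/H\le3B^2/H\le1/B$.

Describe each critical projection by its pair $(j,x)$ from~\eqref{eq:I}, and
choose a type $S'$ that witnesses that it is critical. Put two critical
projections in the same \emph{group} if they have the same witness and the
same value of
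\[
  \lfloor j/H\rfloor+\lfloor xm/H\rfloor .
\]
There are at most $B(2m/H+1)\le3Bm/H$ groups. It remains to show that a group
has at most $m^d$ members.

We first claim that any two members $(j_1,x_1)$ and $(j_2,x_2)$ of a group
satisfy
\begin{equation}
\label{eq:stair}
  j_1<j_2\ \Longrightarrow\ x_1>x_2 .
\end{equation}
This is immediate if $\lfloor j_1/H\rfloor<\lfloor j_2/H\rfloor$. Otherwise
$b=j_2-j_1$ satisfies $1\le b<H$, and $|x_1-x_2|<H/m$. Let $m'=m_{S'}$ for
the common witness $S'$. Each of the two right endpoints exceeds a multiple
of $1/m'$ by an amount in $[0,\gamma]$. Subtracting, we find an integer $a$
with $|a/m'-b/m|\le\gamma+H/m^2$. Therefore
\[
  |am-bm'|\le\gamma mm'+Hm'/m\le B+2H\le3H .
\]
Since $m,m'\in[M,2M]$ and $M>3H$, this forces $1\le a\le3H$, contradicting
Lemma~\ref{lem:arith}(iii). So~\eqref{eq:stair} holds.

Fix a group, and measure lengths in units of $1/m$. For $0\le i\le m-1$, let
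$\xi_i$ be the least $x$ among the members $(j,x)$ of the group with $j<i$,
and let $\xi_i=1$ if there is no such member. Then
\[
  1=\xi_0\ge\xi_1\ge\dots\ge\xi_{m-1}>\theta .
\]
Let $P=\{i+\xi_i:0\le i\le m-1\}$, a set of $m$ points. Its first point is
$1$, its last point exceeds $m-1+\theta$, and consecutive points are at most
$1$ apart. Hence $P$ meets every interval $(c,c+1]$ with
$0\le c\le m-1+\theta$. If $(j,x)$ is in the group, then $j\le m-2$ and,
by~\eqref{eq:stair}, $\xi_j>x\ge\xi_{j+1}$. In this case $(j+x,j+x+1]$
contains the two points $j+\xi_j$ and $j+1+\xi_{j+1}$.

Regard the cubes as products of such half-open intervals. They remain
pairwise disjoint. A cube with $\kappa$ projections in the group contains at
least $2^\kappa\ge\kappa$ points of $P^d$. So the group has at most
$|P^d|=m^d$ members. \qed
\end{proof}

\subsection{The hard lists}

We can now prove Lemma~\ref{lem:sim}. Fix a positive integer $N$. For a
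request sequence $\sigma$, form the list $L_N(\sigma)$ by replacing each type
$S$ by $Nm_S^d$ cubes of type $S$. If $\sigma$ induces a $\chi$-colourable
graph, then Lemma~\ref{lem:offline}, applied to each colour class, gives
\begin{equation}
\label{eq:opt}
  \opt(L_N(\sigma))\le2\chi N .
\end{equation}

A deterministic online algorithm $\cA$ defines a rule, as follows. Number the
bins in the order in which they are first used. Let $\Omega$ be a disjoint
union of copies of $[0,1]^d$, one for each of the finitely many bins that may
be needed, with $\mu$ equal to Lebesgue measure divided by $N$. Let $Y_S$ be
the union of the boxes $Q^*$ of the cubes of type $S$, each in the copy that
belongs to its bin. As $\cA$ is online, $Y_S$ depends only on the requests up
to $S$.

Write $A=\cA(L_N(\sigma))$. The rule has cost at most $A/N$. By
Lemma~\ref{lem:disjoint}, adjacent types receive disjoint sets. By
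Lemmas~\ref{lem:disjoint} and~\ref{lem:volume}, we have
$\mu(Y_S)\ge1-A/(BN)$ for each of the at most $B$ requested types. Thus, if
$\sigma$ is $(\chi,R)$-hard, Fact~\ref{fact:repair} gives
\[
  \EE\,\cA(L_N(\sigma))\ge RN/2 .
\]
Averaging over the random choices of the algorithm extends this to randomized
$\cA$. So, for every $N$, some outcome of $\sigma$ gives a list on which
$\cA$ uses at least $RN/2$ bins in expectation. The optimum of this list
satisfies~\eqref{eq:opt}, and it tends to infinity with $N$ because the list
has volume at least $N$. Therefore $\cR^\infty_\cA\ge R/(4\chi)$. \qed

\section{Proof of Lemma~\ref{lem:col}}
\label{sec:col}

\subsection{Powers of the pentagon}

Let $C_5$ be the cycle on $\ZZ_5$ with edges $\{i,i+1\}$. Let $\Gamma_\ell$
be its $\ell$th lexicographic power. Its vertices are the words in
$\ZZ_5^\ell$, and two distinct words are adjacent if their letters at the
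first position where they differ are adjacent in $C_5$. A request sequence in
$\Gamma_\ell$ is \emph{nested} if, for every prefix, the requested words with
that prefix are consecutive in the sequence.

Recursive constructions of this kind were used by Bartal, Fiat and
Leonardi~\cite{BFL} to prove lower bounds for online problems in a known
graph. We give the short proof of the version that we need.

\begin{lemma}
\label{lem:pentagon}
The graph $\Gamma_\ell$ has a $(2^\ell,(5/2)^\ell)$-hard sequence $\tau_\ell$
all of whose outcomes are nested.
\end{lemma}
\begin{proof}
Let $\tau_0$ consist of the only vertex of $\Gamma_0$. For $\ell\ge1$, take
five independent copies of $\tau_{\ell-1}$, indexed by $\ZZ_5$, and prefix
the words of copy $i$ with the letter $i$. Toss a fair coin, and let
$\tau_\ell$ be the concatenation either of copies $0,2,1$ or of copies
$0,2,3,4$, in these orders. Both index sets induce paths in $C_5$, so the
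bound on the chromatic number doubles. The outcomes are clearly nested.

Fix a proper rule, and let $U_i$ be the union of the sets that it gives to
copy $i$ when that copy is requested. The sets $U_0$ and $U_2$ do not depend
on the coin. Conditioned on the earlier copies, the rule acts on copy $i$ as
a proper rule for $\Gamma_{\ell-1}$. So $\EE\mu(U_i)\ge(5/2)^{\ell-1}$ by
induction. In the first case the cost is $\mu(U_0\cup U_2)+\mu(U_1)$. In the
second case $U_0\cap U_2$, $U_3$ and $U_4$ are pairwise disjoint, so the cost
is at least $\mu(U_0\cap U_2)+\mu(U_3)+\mu(U_4)$. These two expressions add
up to $\sum_i\mu(U_i)$. Hence the expected cost is at least $(5/2)^\ell$.
\qed
\end{proof}

\begin{remark}
Replacing each vertex by the set of its incident edges embeds $\Gamma_\ell$
in a graph $J(y,r,1)$ with $r\le5^\ell$ and $y\le25^\ell$. With
Lemma~\ref{lem:sim}, this already gives $\rho(d)\ge(\log d)^{\Omega(1)}$. The
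rest of this section makes $r$ nearly quadratic in $\ell$, by replacing each
vertex with a large family of sets.
\end{remark}

From now on, $b$ is as in Lemma~\ref{lem:col}, and
\begin{equation}
\label{eq:params}
\begin{gathered}
  n=5^\ell,\qquad q=2^b,\qquad a=2^9\ell b,\\
  s=2ab,\qquad k=16s,\qquad t=s+a .
\end{gathered}
\end{equation}
Then $y=q^4$, $r=2\ell k$, $q^{2a}=2^s$ and $a^2/(2k)=8\ell$. Moreover,
$q\ge\ell^3\ge5\ell k$ for large $\ell$, so $t\le r\le y$. Let $F$ be the set
of the $q^s$ polynomials of degree less than $s$ over $\FF_q$.

\subsection{A covering property of Reed--Solomon codes}

Two members of $F$ agree at fewer than $s$ points. The next lemma says that a
random word nevertheless agrees at $s+a$ points with some member of any fixed
dense subset of $F$. The abundance of Reed--Solomon codewords near a suitable
centre has been used in hardness reductions by Dumer, Micciancio and
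Sudan~\cite{DMS} and by Karthik and Manurangsi~\cite{KM}.

\begin{lemma}
\label{lem:cover}
Let $A\subset\FF_q$ with $|A|=k$, and let $X\subset F$ with
$|X|\ge q^s/(2n^3)$. If $w\colon A\to\FF_q$ is uniformly random, then, with
probability at least $1-n^{-2}$, some $f\in X$ agrees with $w$ at $t$ or more
points.
\end{lemma}
\begin{proof}
Put $t'=s+2a\le2s$ and $C=\binom k{t'}$. Let $Z$ count the pairs $(f,T)$ such
that $f\in X$, $T\subset A$, $|T|=t'$ and $f=w$ on $T$. Then
$\EE Z=|X|Cq^{-t'}$. Exactly $q^{(s-i)_+}$ members of $F$ agree with a given
$f$ at $i$ given points. Applying this with $i=|T\cap T'|$, we get
\[
  \EE Z^2\le|X|\,q^{-2t'}\sum_{T,T'}q^{\max\{s,|T\cap T'|\}} .
\]
The proportion of pairs $(T,T')$ with $|T\cap T'|\ge s$ is at most
\[
  \binom{t'}s\Big(\frac{t'}k\Big)^s\le4^s8^{-s}=q^{-2a},
\]
and each term of the sum is at most $q^{s+2a}$. Hence
$\EE Z^2\le2|X|q^{s-2t'}C^2$, and
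\begin{equation}
\label{eq:second}
  \PP(Z>0)\ge\frac{(\EE Z)^2}{\EE Z^2}\ge\frac{|X|}{2q^s}
  \ge\frac1{4n^3}>e^{-8\ell}.
\end{equation}

Let $\Phi(w)$ be the largest number of points at which $w$ agrees with a
member of $X$. Changing one value of $w$ changes $\Phi$ by at most $1$. By
the bounded differences inequality~\cite{McD}, each of the events
$\Phi\ge\EE\Phi+\lambda$ and $\Phi\le\EE\Phi-\lambda$ has probability at most
$\exp(-2\lambda^2/k)$. For $\lambda=a/2$ this bound is $e^{-8\ell}$. As $Z>0$
means $\Phi\ge s+2a$, inequality~\eqref{eq:second} implies
$\EE\Phi+a/2>s+2a$. Consequently,
\[
  \PP(\Phi<s+a)\le\PP(\Phi\le\EE\Phi-a/2)\le e^{-8\ell}\le n^{-2},
\]
as required. \qed
\end{proof}

\subsection{The sets $S_g(u,f)$}

For each \emph{level} $j\in[\ell]$ and each edge $e$ of $C_5$, choose a set
$A_{j,e}\subset\FF_q$ of size $k$, all of these sets being disjoint. Let
$A_j=\bigcup_eA_{j,e}$. For $u\in\ZZ_5^\ell$, write $u_{<j}$ and $u_{\le j}$
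for its prefixes of lengths $j-1$ and $j$.

We use short labels that nearly distinguish all prefixes. A \emph{labelling}
assigns a value $h(p,\alpha)\in[q^2]$ to each $p\in\ZZ_5^{j-1}$ and
$\alpha\in A_j$, for every $j$. A point $\alpha\in A_j$ is a \emph{clash} of
$u$ and $v$ if $u_{<j}\ne v_{<j}$ and $h(u_{<j},\alpha)=h(v_{<j},\alpha)$.

\begin{fact}
\label{fact:label}
There is a labelling for which any two vertices of $\Gamma_\ell$ have fewer
than $a$ clashes, counted over all levels.
\end{fact}
\begin{proof}
Choose the labels independently and uniformly. For a fixed pair of vertices,
each of at most $q$ points is a clash with probability at most $q^{-2}$,
independently of the others. So there are $a$ or more clashes with
probability at most $\binom qaq^{-2a}\le q^{-a}$. It remains to note that
$n^2q^{-a}<1$. \qed
\end{proof}

Fix such a labelling $h$. Fix also pairwise disjoint sets $F_u\subset F$
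$(u\in\ZZ_5^\ell)$, each of size $\lfloor q^s/n\rfloor\ge q^s/(2n)$ and each
with a linear order. A \emph{shift} $g$ assigns a value $g(p,\alpha)\in\FF_q$
to each $p\in\ZZ_5^j$ and $\alpha\in A_j$, for every $j$. Let $\cG$ be the
set of all shifts, with the uniform distribution. Observe that, at level $j$,
labels depend on $j-1$ letters, whereas shifts depend on $j$ letters.

\begin{definition}[Expansion of a request sequence]
For $g\in\cG$, $u\in\ZZ_5^\ell$ and $f\in F_u$, let $S_g(u,f)$ be the set of
all triples
\begin{equation}
  \big(\alpha,\ h(u_{<j},\alpha),\ f(\alpha)+g(u_{\le j},\alpha)\big),
\end{equation}
where $j\in[\ell]$, $e$ is one of the two edges of $C_5$ containing $u_j$,
and $\alpha\in A_{j,e}$. For a request sequence $\tau$ in $\Gamma_\ell$, its
\emph{expansion} $\tau^g$ is obtained by replacing each $u$ with the sets
$S_g(u,f)$, $f\in F_u$, in order.
\end{definition}

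Each $S_g(u,f)$ has $2\ell k=r$ elements and lies in
$\FF_q\times[q^2]\times\FF_q$, which we identify with $[y]$. The first
entries of the triples determine $u$. Given $u$ and $g$, the last entries
determine $f$, because $r\ge s$. So $\tau^g$ is a request sequence in
$J(y,r,t)$.

\begin{lemma}
\label{lem:nonadj}
Let $g\in\cG$, and let $u$ and $v$ be equal or non-adjacent vertices of
$\Gamma_\ell$. If $f\in F_u$, $f'\in F_v$ and $(u,f)\ne(v,f')$, then
$|S_g(u,f)\cap S_g(v,f')|<t$.
\end{lemma}
\begin{proof}
Since the sets $F_u$ are disjoint, $f\ne f'$. At the levels $j$ with
$u_{\le j}=v_{\le j}$, the shifts coincide, so a common triple requires
$f(\alpha)=f'(\alpha)$. These levels contribute fewer than $s$ common triples
in all. At the first level with $u_j\ne v_j$, if there is one, no edge of
$C_5$ contains both letters, so there is no common triple. At later levels,
each common triple gives a clash, and there are fewer than $a$ of these. \qed
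\end{proof}

\subsection{The expanded sequence is hard}

Let $\tau_\ell$ be as in Lemma~\ref{lem:pentagon}, and choose $g\in\cG$
uniformly and independently of it. We show that $\tau_\ell^g$ is
$\big(2^\ell,\frac12(5/2)^\ell\big)$-hard. By Lemma~\ref{lem:nonadj}, a
proper colouring of an outcome $\tau$ gives one of $\tau^g$, in which
$S_g(u,f)$ gets the colour of $u$. So $2^\ell$ colours suffice.

Fix a proper rule for $J(y,r,t)$, on a space $(\Omega,\mu)$. For a request
sequence $\tau$ in $\Gamma_\ell$, let $c(\tau)=\EE_g\cost(\tau^g)$. For
$u\in\tau$, $\omega\in\Omega$ and $g\in\cG$, run the rule on $\tau^g$ and put
\[
  X_u(\omega,g)=\{f\in F_u:\omega\in Y_{S_g(u,f)}\},\qquad
  x_u(\omega,g)=\frac{|X_u(\omega,g)|}{|F_u|}.
\]
Define a rule for $\Gamma_\ell$ on $\Omega\times\cG\times[0,1)$, with the
product measure $\mu'$, by
\[
  Y'_u=\{(\omega,g,z):z<x_u(\omega,g)\}.
\]
This set depends only on the requests up to $u$. Its measure is an average of
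the numbers $\mu(Y_{S_g(u,f)})$, so $\mu'(Y'_u)\ge1$. The cost of the new
rule on $\tau$ is at most $c(\tau)$.

We claim that, if $\tau$ is nested and $u,v\in\tau$ are adjacent, then
\begin{equation}
\label{eq:overlap}
  \mu'(Y'_u\cap Y'_v)\le2n^{-2}c(\tau).
\end{equation}
Say that $u$ precedes $v$. Let $j$ be the first level at which they differ,
and let $A=A_{j,e}$ for the edge $e=\{u_j,v_j\}$. As $\tau$ is nested, no
vertex up to and including $u$ has the prefix $v_{\le j}$. Fix $\omega$, and
condition on all values of $g$ except $g(v_{\le j},\alpha)$, $\alpha\in A$.
This determines $\tau^g$ up to the last set that comes from $u$, and
therefore determines $X_u$ and $x_u$.

Suppose that $x_u\ge n^{-2}$, so that $|X_u|\ge q^s/(2n^3)$. For each
$f'\in F_v$, the word
\[
  w(\alpha)=f'(\alpha)+g(v_{\le j},\alpha)-g(u_{\le j},\alpha)
  \qquad(\alpha\in A)
\]
is uniformly random. By Lemma~\ref{lem:cover}, with probability at least
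$1-n^{-2}$ it agrees with some $f\in X_u$ at $t$ or more points. Since
$u_{<j}=v_{<j}$, each such point gives a common triple of $S_g(u,f)$ and
$S_g(v,f')$. These two sets are then adjacent. As $\omega\in Y_{S_g(u,f)}$
and the rule is proper, $f'\notin X_v$. Averaging over $f'$, we see that the
conditional expectation of $x_v$ is at most $n^{-2}$ whenever
$x_u\ge n^{-2}$.

Now use the pointwise inequality
\[
  \min\{x_u,x_v\}\le n^{-2}\,\one[x_u>0]+x_v\,\one[x_u\ge n^{-2}].
\]
It gives
\[
  \mu'(Y'_u\cap Y'_v)=\EE_g\int\min\{x_u,x_v\}\,d\mu
  \le2n^{-2}\,\EE_g\,\mu(\{x_u>0\})\le2n^{-2}c(\tau),
\]
which is~\eqref{eq:overlap}.

The graph $\Gamma_\ell$ has fewer than $n^2/2$ edges. Applying
Fact~\ref{fact:repair} to $\tau_\ell$ and the new rule, we conclude that
\[
  (5/2)^\ell\le2\,\EE\,c(\tau_\ell)=2\,\EE\cost(\tau_\ell^g).
\]
This completes the proof of Lemma~\ref{lem:col}. \qed

\section{Proof of Lemma~\ref{lem:res}}
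\label{sec:res}

Think of the indices $v\in V$ as voters and of the members of $\cK_1$ as
candidates, each voter preferring a larger slot. For finitely many
candidates, what we need is a stable lottery, and we use the minimax argument
of Cheng et al.~\cite{CJMW}. (Stable lotteries also give a square-root bound
in the work of Ebadian et al.~\cite{EKPS} on distortion in voting.) We then
pass to all candidates by compactness.

Let $X\subset\cK_1$ be finite and non-empty, and let $X_k$ be the set of
coordinatewise maxima of $k$ members of $X$. Draw $x^0,\dots,x^k$
independently from any distribution on $X$. For each $v$, at most one of the
numbers $x^0_v,\dots,x^k_v$ is strictly larger than all the others. By
symmetry,
\[
  \EE\loss\big(x^0,\max\{x^1,\dots,x^k\}\big)\le\frac D{k+1}.
\]
So, against every distribution on $X$, some member of $X_k$ has expected loss
at most $D/(k+1)$. By the minimax theorem for finite games, there is a
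distribution $\lambda$ on $X_k\subset\cK_k$ such that
\begin{equation}
\label{eq:lottery}
  \int\loss(x,z)\,d\lambda(z)\le\frac D{k+1}
\end{equation}
for every $x\in X$.

The set $\cK_1$ is compact, because containment in the bin and disjointness
of open cubes are closed conditions on their sides and positions. Hence
$\cK_k$ is compact, and so is the space of Borel probability measures on
$\cK_k$, in the weak topology. For fixed $x$, the function $\loss(x,\cdot)$
is a positive combination of indicators of open sets. By the portmanteau
theorem, the measures satisfying~\eqref{eq:lottery} for this $x$ form a
closed set. We have shown that any finitely many of these closed sets
intersect. Therefore one measure $\lambda$ satisfies~\eqref{eq:lottery} for
all $x\in\cK_1$.

Finally, draw $z^1,z^2,\dots$ independently from $\lambda$, and apply the
Glivenko--Cantelli theorem to each of the finitely many coordinates. Almost
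surely, for all large $T$, we have
\[
  \frac{|\{i\in[T]:z^i_v<\xi\}|}T
  \le\lambda(\{z:z_v<\xi\})+\frac1{k(k+1)}
\]
for all $v\in V$ and all real $\xi$. Fix such $z^1,\dots,z^T$. Given
$x\in\cK_1$, take $\xi=x_v$, multiply by $w_v$ and sum over $v$. The
left-hand side of~\eqref{eq:res} is then at most
$D/(k+1)+D/(k(k+1))=D/k$. \qed

\appendix

\section{Proof of Fact~\ref{fact:small}}
\label{app:small}

For a small item of side $s$, choose the integer $j\ge0$ with
$D\le2^{-j}/s<2D$, and put $i=\lfloor2^{-j}/s\rfloor$. Round the side up to
$1/(2^ji)$. This multiplies the volume by at most $(1+1/D)^d\le e^{d/D}$.

Each of the $D$ possible values of $i$ has its own bins. Each such bin is
initially divided into $i^d$ cells of side $1/i$. To pack an item, take a
smallest free cell that is large enough, opening a new bin only if there is
none. While the chosen cell is larger than the rounded item, divide it into
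$2^d$ equal cells and choose one of them. The rounded item then fills the
chosen cell.

Free cells of a given side are created only when there is no other free cell
of that side. So, for each $i$, the free cells of side $1/i$ have total
volume at most $1$, and for each $j\ge1$ there are at most $2^d-1$ free cells
of side $1/(2^ji)$. The free volume for this $i$ is thus at most
\[
  1+\sum_{j\ge1}(2^d-1)2^{-jd}=2 .
\]
The number of bins equals the rounded volume of the items plus the free
volume, and is therefore at most $e^{d/D}\opt(L)+2D$. \qed

\end{document}
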